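# Reaching the basin of attraction without the curse of dimension: polynomial-time decoding of random Fourier sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of spikes and Gaussian mixtures in $\mathbb R^d$ are determined by few random Fourier measurements, and gradient descent recovers them from a good initial point. We show how to find such a point in time polynomial in $d$ and in the number $k$ of components, from independent Gaussian frequencies drawn at several bandwidths. Our main theorem holds for every nonnegative measure of mass at most one. For any fixed $\kappa>0$, it uses $\widetilde O(d\alpha^{-3-\kappa})$ noisy measurements to locate every ball of mass at least $\alpha$, up to a constant multiple of its radius. We deduce a complete convergence proof for off-the-grid spike recovery, guarantees for Gaussian mixtures with unknown covariances, and a constant-factor guarantee, up to an additive error, for compressive $k$-means on arbitrary data. With a single bandwidth, initialization is hard under a standard lattice assumption, even for one spike.

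*Keywords:* non-convex methods, initialization, off-the-grid sparse recovery, compressive learning, Gaussian mixtures.

## 1 Introduction

In compressive super-resolution and compressive learning, a measure $x_0$ on $\mathbb R^d$ is observed through $m$ samples of its Fourier transform at independent random frequencies:
$$
y_l=\hat x_0(\omega_l)+e_l,\qquad \hat x_0(\omega)=\int e^{\mathrm i\langle\omega,u\rangle}\,dx_0(u).
$$
The vector $y=Ax_0+e$ is called a sketch. Suppose that $x_0$ belongs to a model $\Sigma$ of sums of $k$ separated spikes, or of $k$ separated Gaussians with known covariance. Then $\widetilde O(k^2d)$ frequencies give a restricted isometry property (RIP) [10, 2], where $\widetilde O$ hides logarithmic factors. The ideal decoder
$$
x^*\in\operatorname*{argmin}_{x\in\Sigma}\|Ax-y\|^2 \tag{1}
$$
then has an error proportional to the noise.

Problem (1) is not convex. Traonmilin, Aujol and Leclaire [19] showed that its minimizers have explicit basins of attraction for gradient descent. The grid initializations they discuss have a cost exponential in $d$. They ask whether a basin can be reached without this cost, with a complete convergence proof for super-resolution and Gaussian mixtures.

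We answer this question positively for nonnegative measures, provided the frequencies are drawn at several bandwidths. Section 4 gives computational obstructions to removing either condition.

### 1.1 Measurement model

**Definition 1.1 (Block, backprojection).** A *block* of size $n$ and variance $v$ consists of $n$ pairs $(\omega_l,y_l)$ with $\omega_l\sim\mathcal N(0,vI_d)$. Its *backprojection* is
$$
z(t)=\frac1n\sum_l\operatorname{Re}\big(y_le^{-\mathrm i\langle\omega_l,t\rangle}\big).
$$

Our sketches are unions of blocks whose sizes and variances are fixed before $x_0$ is seen. Except in Proposition 4.2, $x_0$ is nonnegative with mass at most $1$. We always make the following assumption.

**Assumption 1.2 (Noise level $\eta$).** The pairs $(\omega_l,y_l)$ of the sketch are independent, $|y_l|\le1$, and in each block
$$
\frac1n\sum_l\mathbb E\,\big|\mathbb E[e_l\mid\omega_l]\big|^2\le\eta^2 .
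$$

This covers deterministic errors, errors that depend on their frequency, and bounded centered noise. If the mean square of the noise is at most $\eta^2$, we can enforce $|y_l|\le 1$ by projecting $y_l$ onto the unit disc, which does not increase $|e_l|$.

Running times count real arithmetic operations. Gaussian sampling, elementary functions and eigendecompositions are treated as exact.

### 1.2 Initialization from coarse to fine scales

Without noise, $\mathbb Ez(t)=\int e^{-v|t-u|^2/2}\,dx_0(u)$. It is natural to follow the peaks of this function as $v$ increases, halving the uncertainty on the positions at each step. The difficulty is that one peak can split into many, and covering a ball by balls of half its radius takes at least $2^d$ of them.

We replace this covering by three operations. First, we compute a small subspace that retains part of the Fourier atom of every point near which $x_0$ has enough mass. Second, we extract candidate positions by evaluating a logarithmic derivative at random complex points. Third, we estimate the mass near each candidate, which keeps the list short.

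### 1.3 Related work

The decoders used with independent frequencies are greedy or over-parametrized heuristics [14, 4, 3]. Convex relaxations have recovery guarantees [17], but they are infinite-dimensional programs. To our knowledge, neither approach has a worst-case guarantee in time polynomial in both $k$ and $d$.

Such guarantees exist for specially designed, strongly dependent frequencies. Huang and Kakade [11] sample on a sumset, and Kalavasis, Kothari, Li and Zampetakis [13] reduce to one-dimensional problems. These methods handle complex amplitudes and have a better dependence on $k$ than ours. They do not apply to independent frequencies, and they need an approximately sparse signal. Chen et al. [7] study a related heavy-hitter notion of recovery for arbitrary distributions, from the full set of low-degree Fourier coefficients on the torus. Clustering is also possible from linear sketches built by hashing [5].

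Our subspace computation adapts the iterated projections of Li and Liu [15] and Diakonikolas and Kane [8], and the agnostic truncation of matrix product states in [1]. The work [8] is the closest to ours. It learns a predictor for positive sums of cosines from Gaussian inputs, which correspond to one block, in polynomial time when bandwidth times radius is at most of order $\sqrt{\log(dk)}$. We recover positions, for arbitrary nonnegative measures, at a cost logarithmic in the radius. Our clustering step adapts the greedy algorithm of Mettu and Plaxton [16], in the form analyzed by Dupré la Tour and Saulpic [9].

### 1.4 Contributions

Fix $\kappa\in(0,1]$. All our algorithms run in polynomial time.

- We locate all heavy balls of an arbitrary nonnegative measure (Theorem 2.4).
- For $k$ separated positive spikes of comparable amplitudes, $\widetilde O(k^{3+\kappa}d)$ measurements give a point in a basin of attraction. Gradient descent then converges geometrically, with an error proportional to the noise (Theorem 3.1).
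- We estimate separated Gaussian mixtures with unknown, unequal covariances (Theorem 3.3).
- We solve compressive $k$-means and $k$-medians up to a constant factor and an additive error, without any separation assumption (Theorem 3.4).

## 2 Localization of heavy balls

Notations are summarized in Section 6.1.

### 2.1 Definitions

Let $\alpha,\zeta\in(0,1/2]$ be a mass threshold and a failure probability. Let $R>0$, let $Q\ge1$ be an integer, and set $r_q=2^{-q}R$. Define
$$
H=\lceil20/\kappa\rceil,\qquad L=3\sqrt{H+8},\qquad C_0=3L^2 .
$$
Choose $\lambda_0\ge256$ such that $\lambda\ge(6L^2)^4\ln^2\lambda$ for all $\lambda\geq\lambda_0$, and set
$$
\lambda=\lceil\max(\lambda_0,\alpha^{-1/H})\rceil,\qquad N=\lambda^3,\qquad \delta=\frac{\alpha}{3\lambda^5},\qquad s_q=\frac{\sqrt{\ln\lambda}}{r_q}.
$$
Let $J$ be the odd integer in $[\log_2\lambda,\log_2\lambda+2)$. We write $C_\kappa$ for sufficiently large constants that depend only on $\kappa$. In particular, $\lambda^{20}\le C_\kappa\alpha^{-\kappa}$.

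For each level $q=1,\dots,Q$, the sketch contains

- $N$ *tracking blocks*, of variances $2js_q^2/N$ for $1\le j\le N$;
- $J$ *counting blocks*, of variances $2j\ln2/(Lr_q)^2$ for $1\le j\le J$.

Each has size $n=\lceil C_\kappa d\delta^{-3}\ln(Qd/\alpha\zeta)\rceil$.

### 2.2 Tracking a subspace across bandwidths

Fix a level $q$ and a center $c$. Let $\nu$ be the image of $x_0$ under $u\mapsto s_q(u-c)$. Replace each pair $(\omega_l,y_l)$ by $(\omega_l/s_q,\ y_le^{-\mathrm i\langle\omega_l,c\rangle})$. The $j$-th tracking block becomes a block of variance $2j/N$ for $\nu$, with the same noise level.

Let $\mathcal H_j=\mathcal H_1^{\otimes j}$ be the complex $L^2$ space of $j$ independent standard Gaussian vectors $G=(G_1,\dots,G_j)$ in $\mathbb R^d$. Define the unit vectors
$$
\varphi_u^j(G)=\exp\Big(\mathrm iN^{-1/2}\sum_{i\le j}\langle G_i,u\rangle\Big),\qquad\text{so that}\qquad \langle\varphi_t^j,\varphi_u^j\rangle=e^{-j|t-u|^2/2N}.
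$$
Let $U\subset\mathcal H_1$ be the space of affine functions. We use the $d+1$ coordinates of $(1,\mathrm iG_1)$ as its orthonormal basis. In this basis, the projection $P_U\varphi_u^1$ has coordinates
$$
e^{-|u|^2/2N}\,(1,u/\sqrt N). \tag{2}
$$

Start from $V_0=\mathbb C$. For $j=1,\dots,N$, do the following.

1. Let $h=(h_1,\dots,h_M)^T$ be the product orthonormal basis of $W_j=V_{j-1}\otimes U$. Put $\mathcal E_j=\{|h|^2\le\lambda^5M\}$ and $\tilde h=h\mathbf 1_{\mathcal E_j}$.
2. For each frequency $\omega_l$ of block $j$, draw $(G^l,G'^l)$ from the standard Gaussian law conditioned on $N^{-1/2}\sum_{i\le j}(G^l_i-G'^l_i)=\omega_l$.
3. Form the matrix
$$
\hat\rho_j=\frac1n\sum_l y_l\,\overline{\tilde h(G^l)}\;\tilde h(G'^l)^T .
$$
4. Let the columns of $T_j$ be orthonormal eigenvectors for all the eigenvalues of $(\hat\rho_j+\hat\rho_j^*)/2$ that exceed $2\delta$. They are the coordinates of an orthonormal basis of $V_j\subset W_j$.

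Only the matrices $T_j$ are stored, and basis functions are evaluated by recursion on $j$. The output is the polynomial map $f=f_N$ on $\mathbb C^d$ given by
$$
f_0=1,\qquad f_j(w)=T_j^*\big(f_{j-1}(w)\otimes(1,w/\sqrt N)\big).
$$
By (2), for $t\in\mathbb R^d$,
$$
\|P_{V_N}\varphi_t^N\|=|f(t)|\,e^{-|t|^2/2}. \tag{3}
$$

Let $\gamma_a$ be the probability measure on $\mathbb C^d$ with density $(\pi a)^{-d}e^{-|w|^2/a}$.

**Lemma 2.1 (Tracking).** *Suppose $\eta\le\delta/2$. Except with probability at most $2N(d+1)\delta^{-1}\exp\big(-\frac{n\delta^3}{16(d+1)}\big)$, every $V_j$ has dimension at most $1/\delta$, we have $\int|f|^2d\gamma_1\le1/\delta$, and*
$$
|f(t)|\,e^{-|t|^2/2}\ge1/\lambda
$$
*for every $t\in\mathbb R^d$ such that $|t|^4\le\lambda$ and $\nu(B(t,\sqrt{\ln\lambda}))\ge\alpha$.*

*Proof.* See Section 6.2.

### 2.3 Extracting positions

Define $\tau:\mathbb C^d\to\mathbb R^d$ by
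$$
\tau(w)_a=\frac{\operatorname{Re}\big(f(w)^*\partial_af(w)\big)}{|f(w)|^2},
$$
with $\tau(w)=0$ if $f(w)=0$. The next lemma replaces the grid search. Its bounds involve neither the dimension nor the degree of $f$.

**Lemma 2.2 (Extraction).** *Let $f$ be a nonzero vector-valued holomorphic polynomial on $\mathbb C^d$. Let $t\in\mathbb R^d$ and $\Xi\ge2$ satisfy*
$$
\int|f|^2d\gamma_1\le\Xi\,|f(t)|^2e^{-|t|^2}.
$$
*If $w\sim\gamma_{1/2}$, then*
$$
\mathbb P\Big(|\tau(w)-t|\le2\sqrt{\log_2\Xi}\Big)\ge\frac{e^{-4|t|^2}}{16\,\Xi^4}.
$$

*Proof.* See Section 6.2.

### 2.4 Estimating masses

Write $\Pi(x)=\mathbb P(\mathrm{Binomial}(J,x)>J/2)=\sum_{j=1}^J\pi_jx^j$. Let $z_j$ be the backprojection of the $j$-th counting block of level $q$, and put
$$
\mu_q(c)=\sum_{j=1}^J\pi_jz_j(c)-\frac\alpha4 .
$$

**Lemma 2.3 (Counting).** *Suppose $\eta\le\delta/2$. For fixed $c$, except with probability at most $2Je^{-n\delta^2/8}$,*
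$$
\tfrac12x_0(B(c,Lr_q))-\tfrac38\alpha\le\mu_q(c)\le x_0(B(c,L^2r_q)).
$$

*Proof.* See Section 6.2.

### 2.5 The localization theorem

The localization algorithm starts from $\mathcal C_0=\{0\}$ and performs three steps for $q=1,\dots,Q$.

1. For each $c\in\mathcal C_{q-1}$, compute $f$ as in Section 2.2.
2. For each such $c$, draw $\lceil16\lambda^{144L^4+4H+32}\ln(3Q/\alpha\zeta)\rceil$ independent points $w\sim\gamma_{1/2}$. The projections of the points $c+\tau(w)/s_q$ onto $B(0,R)$ are the candidates.
3. Scan the candidates with $\mu_q\ge\alpha/8$ in decreasing order of $\mu_q$. Add one to $\mathcal C_q$ if its distance to those already added exceeds $2L^2r_q$.

The algorithm aborts if some $\dim V_j$ exceeds $1/\delta$ or some $|\mathcal C_q|$ exceeds $8/\alpha$.

**Theorem 2.4.** *The sketch has size*
$$
m\le C_\kappa\,Q\,d\,\alpha^{-3-\kappa}\ln\frac{Qd}{\alpha\zeta},
$$
*and its variances are at most $C_\kappa\ln(1/\alpha)/r_Q^2$. The algorithm runs in time $C_\kappa\alpha^{-C_\kappa}(Qd\ln(2/\zeta))^{O(1)}$.*

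*Let $x_0$ be any nonnegative measure on $\mathbb R^d$ of mass at most $1$, and let $\eta\le\alpha^{1+\kappa}/C_\kappa$. With probability at least $1-\zeta$, for every $1\le q\le Q$, we have $|\mathcal C_q|\le8/\alpha$ and:*

*(a) every $c\in\mathcal C_q$ satisfies $0<\mu_q(c)\le x_0(B(c,C_0r_q))$;*

*(b) if $|t|\le R$ and $x_0(B(t,r_q))\ge\alpha$, then some $c\in\mathcal C_q$ satisfies*
$$
|c-t|\le C_0r_q\qquad\text{and}\qquad\mu_q(c)\ge\tfrac18x_0(B(t,r_q)).
$$

*Proof.* See Section 6.2.

**Remark 2.5.** A noise of level $\alpha$ can erase a spike of amplitude $\alpha$, so the noise tolerance is optimal up to the factor $\alpha^\kappa/C_\kappa$. The exponent of $1/\alpha$ in the running time is very large. The theorem establishes polynomial complexity, and we do not claim that the algorithm is practical.

## 3 Applications of the localization theorem

### 3.1 Off-the-grid spike recovery

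For $0<\epsilon\le R$, let
$$
\Sigma=\Big\{\sum_{i=1}^ka_i\delta_{t_i}:\ \sum_i|a_i|\le1,\ |t_i|\le R,\ |t_i-t_j|\ge\epsilon\text{ for }i\ne j\Big\}.
$$
Put $\iota=10^{-4}\alpha^{1+\kappa}$ and $s=4\epsilon^{-1}\sqrt{\ln(2/\iota)}$. We add to the sketch a final block of variance $s^2$ and size $n'$. On this block, let $z$ be the backprojection, let $\|e\|^2=\frac1{n'}\sum_l|e_l|^2$, and define
$$
g(b,u)=\frac1{n'}\sum_l\Big|\sum_ib_ie^{\mathrm i\langle\omega_l,u_i\rangle}-y_l\Big|^2 .
$$

The decoder has three steps.

1. Run the localization algorithm with the least $Q$ such that $sC_0r_Q\le\frac12\sqrt{\kappa\ln(1/\alpha)}$. Keep a maximal subset $\{c_i\}$ of $\mathcal C_Q$ with pairwise distances greater than $\epsilon/2$.
2. Set $u_i^0=c_i+\nabla z(c_i)/(s^2z(c_i))$ and $b_i^0=z(u_i^0)$. This is a mean-shift step, as in [3].
3. From this point $\theta_0$, run $\theta_{j+1}=\theta_j-\frac12\nabla g(\theta_j)$ in the rescaled variables $\theta=(b_i,v_i)_i$, where $v_i=sb_i^0u_i$.

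Let $\theta^\natural$ be the parameter of $x_0$, and write $\|\theta\|_\infty=\max_i\max(|b_i|,|v_i|)$.

**Theorem 3.1.** *Let $x_0\in\Sigma$ have amplitudes $a_i\ge\alpha$, and let $\eta\le\alpha^{1+\kappa}/C_\kappa$. The decoder runs in polynomial time with*
$$
m\le C_\kappa\,d\,\alpha^{-3-\kappa}\ln^2\frac{dR}{\alpha\zeta\epsilon}
$$
*measurements, of variances at most $C_\kappa\ln(1/\alpha)/\epsilon^2$. With probability at least $1-\zeta$, it finds exactly $k$ centers and, up to relabeling, the following hold.*

*(i) The point $\theta_0$ lies in $\Lambda=\{\|\theta-\theta^\natural\|_\infty\le\alpha/100\}$. The function $g$ has a unique minimizer $\theta^*$ on $\Lambda$, and from any initial point in $\Lambda$,*
$$
\|\theta_j-\theta^*\|_\infty\le10^{-j}\|\theta_0-\theta^*\|_\infty .
$$

*(ii) The limit satisfies*
$$
\sum_i\Big(|b_i^*-a_i|^2+a_i^2s^2|u_i^*-t_i|^2\Big)\le2\|e\|^2 .
$$

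*(iii) If $\|e\|\le\iota$, then $g(\theta^*)$ is at most the minimum of $g$ over $\Sigma$.*

*Proof.* See Section 6.3.

Recovery is therefore exact without noise. By (iii), the limit fits the final block at least as well as the ideal decoder (1). For $\alpha\asymp1/k$, the largest bandwidth has the same order $\sqrt{\log k}/\epsilon$ as in the RIP results of [10].

### 3.2 Gaussian mixture estimation

A known common covariance can be reduced to the identity by a change of variables.

**Corollary 3.2.** *Let $x_0=\sum_ia_i\mathcal N(t_i,I)$, where $\sum_ia_i\delta_{t_i}\in\Sigma$, $a_i\ge\alpha$ and $\epsilon^2\ge C_\kappa d\ln(1/\alpha)$. Suppose $\mathbb E[|e_l|^2\mid\omega_l]^{1/2}\le\alpha^{1+\kappa}/C_\kappa$. Then Theorem 3.1 applies to $\sum_ia_i\delta_{t_i}$ and the measurements $y_le^{|\omega_l|^2/2}$, projected onto the unit disc.*

*Proof.* Every variance satisfies $v\le1/(4d)$. Hence $\mathbb Ee^{|\omega_l|^2}=(1-2v)^{-d/2}\le2$, and the bound on the mean square of the noise at most doubles. ∎

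Theorem 2.4 needs no model, so it also handles unknown covariances. No recovery guarantee was available for this case in [19].

**Theorem 3.3.** *Let $x_0=\sum_ia_i\mathcal N(t_i,\Gamma_i)$ be a probability measure with $a_i\ge\alpha$, $|t_i|\le R$ and $\operatorname{tr}\Gamma_i\le\sigma^2$, where $0<\sigma\le R/4$. Let $\xi\in(0,1/2]$. Suppose*
$$
|t_i-t_j|\ge C_\kappa\sigma\sqrt{\ln(1/\alpha\xi)}\quad(i\neq j),\qquad\eta\le\min(\alpha^{1+\kappa},\alpha\xi)/C_\kappa .
$$
*From a sketch of size*
$$
m\le C_\kappa\,d\,\big(\alpha^{-3-\kappa}+(\alpha\xi)^{-2}\big)\ln^2\frac{dR}{\alpha\xi\zeta\sigma},
$$
*one computes in polynomial time estimates that satisfy, with probability at least $1-\zeta$ and up to relabeling,*
$$
|\hat t_i-t_i|\le\xi\sigma,\qquad\|\hat\Gamma_i-\Gamma_i\|\le\xi\sigma^2,\qquad|\ln(\hat a_i/a_i)|\le d\xi .
$$

*Proof.* See Section 6.3.

### 3.3 Compressive clustering

For $p\in\{1,2\}$, let $\mathrm{OPT}=\min_{|O|\le k}\int\operatorname{dist}(u,O)^p\,dx_0(u)$.

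**Theorem 3.4.** *Let $x_0$ be any probability measure on $B(0,R)$, and let $\xi\in(0,1)$ and $0<r\le R/2$. Suppose the conclusions of Theorem 2.4 hold with $\alpha=\xi/(8k)$ and $Q=\lceil\log_2(R/r)\rceil$. Then one computes in polynomial time a set $S\subset B(0,R)$ of at most $k$ points such that*
$$
\int_{Z^c}\operatorname{dist}(u,S)^p\,dx_0(u)\le C_\kappa(\mathrm{OPT}+r^p)
$$
*for some set $Z$ with $x_0(Z)\le\xi$. In particular, the total cost is at most $C_\kappa(\mathrm{OPT}+r^p)+\xi(2R)^p$.*

*Proof.* See Section 6.4.

The sketch has size $\widetilde O(d(k/\xi)^{3+\kappa})$, and $x_0$ may be the empirical measure of any data set. The guarantee of [10, Theorem 3.1] uses a smaller sketch. It requires a near-optimal solution of the non-convex problem over separated centers, and its bias term is bounded by a quantity of order $\sqrt{k\log k}\,R^p\epsilon^{-1}\mathrm{OPT}^{1/p}$.

## 4 Are several bandwidths and positivity needed?

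The problem $\mathrm{CLWE}_{\beta,\gamma}$ asks to distinguish independent samples $(a,\ \gamma\langle a,w\rangle+\varepsilon\bmod1)$ from samples $(a,\ \text{independent uniform})$. Here $a\sim\mathcal N(0,I_d/2\pi)$, $\varepsilon\sim\mathcal N(0,\beta^2/2\pi)$, and $w$ is a hidden unit vector.

Suppose that $\beta\in(0,1)$, $\gamma\ge2\sqrt d$, and $\gamma/\beta$ is polynomially bounded. Bruna, Regev, Song and Tang [6] proved that an efficient distinguisher then gives efficient quantum algorithms approximating the worst-case lattice problems GapSVP and SIVP within polynomial factors. The following reduction transposes that of Song, Zadik and Bruna [18] to sketches.

**Proposition 4.1.** *Fix $b>0$. Consider a single block of variance $1$ and size polynomial in $d$, for $x_0=\delta_t$ with $|t|\le6\sqrt d$ and $\mathbb E|e_l|^2\le d^{-b}$. Suppose that, on all such instances, a polynomial-time algorithm returns with probability at least $2/3$ a list containing a point within $\sqrt{\ln d}$ of $t$. Then the quantum lattice algorithms above exist.*

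*Proof.* Take $\gamma=2\sqrt d$ and $\beta^2=d^{-b}/2\pi$. Map a sample $(a,a')$ to $\omega=\sqrt{2\pi}\,a$ and $y=e^{2\pi\mathrm ia'}$. In the structured case, this is a block for $t=\sqrt{2\pi}\,\gamma w$, with $|t|\le6\sqrt d$ and $\mathbb E|e_l|^2\le2\pi\beta^2$.

Run the algorithm, and evaluate the backprojection of fresh samples on its list. At a point within $\sqrt{\ln d}$ of $t$, the mean is at least $e^{-\pi\beta^2}d^{-1/2}$. In the uniform case, the mean is zero everywhere. Hoeffding's inequality separates the two cases with polynomially many samples. ∎

For these instances, $\widetilde O(d)$ measurements suffice to locate $t$ with unlimited computation, by Lemma 6.1. The obstruction is purely computational.

Signed amplitudes meet a different obstruction. In the sparse parity problem, one must find a set $I\subset\{1,\dots,d\}$ of size $h$ from samples $(\sigma,y)$. Here $\sigma$ is uniform on $\{\pm1\}^d$, and $y$ is $\prod_{i\in I}\sigma_i$ with its sign flipped with probability $1/4$. No polynomial-time algorithm is known for $h\asymp\log d$; see [21].

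**Proposition 4.2.** *Let $h$ be a positive multiple of $4$. From parity samples, one can efficiently simulate blocks of any variances that satisfy Assumption 1.2 with $\eta=0$, for a signed measure with $k=2^h$ spikes. Its amplitudes are $\pm1/(2k)$, its separation is $2$, and any point at distance less than $1/2$ from a spike determines $I$.*

*Proof.* Put the amplitude $2^{-h-1}\prod_{i\in I}t_i$ at each $t\in\{\pm1\}^I\times\{0\}^{I^c}$. The Fourier transform of this measure is $\frac12\prod_{i\in I}\sin\omega_i$. Given $\sigma$, draw the coordinates $\omega_i$ independently, with densities $1+\sigma_i\sin\omega_i$ relative to $\mathcal N(0,v)$. Then $\omega\sim\mathcal N(0,vI_d)$ and $\mathbb E[y\mid\omega]=\frac12\prod_{i\in I}\sin\omega_i$. Rounding a point close to a spike reveals its support $I$. ∎

In this reduction the noise is centered but not small. Theorem 2.4 tolerates such noise for nonnegative measures.

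## 5 Conclusion

For nonnegative measures, independent Fourier measurements at several bandwidths allow initialization in polynomial time, with a sketch size linear in $d$ up to logarithms. Three questions remain open.

- Can the factor $k^{3+\kappa}$ be lowered towards the factor $k$ given by counting parameters?
- Our guarantees hold with high probability for each fixed $x_0$. Do they hold uniformly in $x_0$ at the same sketch size?
- Can the extraction step be made fast enough for practical use?

## 6 Annex

### 6.1 Summary of notations

- $|\cdot|$ is the Euclidean norm, and $B(t,r)$ is the closed ball.
- $\|\cdot\|$ is the operator norm for matrices and the $L^2$ norm in $\mathcal H_j$.
- $P_V$ is the orthogonal projection onto $V$.
- $K(t)=e^{-|t|^2/2}$, and $\nabla^0,\nabla^1,\nabla^2$ denote the value, gradient and Hessian.

### 6.2 Proofs for Section 2

We use the matrix Bernstein inequality [20, Theorem 1.6]. Let $Y_l$ be independent centered $M\times M$ matrices with $\|Y_l\|\le b$, and suppose that $\sum_l\mathbb EY_lY_l^*$ and $\sum_l\mathbb EY_l^*Y_l$ have norm at most $v$. Then
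$$
\mathbb P\Big(\Big\|\sum_lY_l\Big\|\ge x\Big)\le2M\exp\Big(-\frac{x^2/2}{v+bx/3}\Big).
$$

**Proof of Lemma 2.1.**

**Concentration.** Condition on the first $j-1$ steps and suppose $\dim V_{j-1}\le1/\delta$, so that $M\le(d+1)/\delta$. The case $M=0$ is trivial. Let $p_u=\mathbb E[\overline{\tilde h}\,\varphi_u^j]$ be the coordinate vector of $P_{W_j}(\mathbf 1_{\mathcal E_j}\varphi_u^j)$, and put
$$
\rho_j=\int p_up_u^*\,d\nu(u).
$$
This matrix is positive semidefinite, with trace at most $1$.

Since $\omega_l\sim\mathcal N(0,(2j/N)I)$, the vectors $G^l$ and $G'^l$ are independent and standard. Moreover, $\varphi_u^j(G^l)\overline{\varphi_u^j(G'^l)}=e^{\mathrm i\langle\omega_l,u\rangle}$. Given $\omega_l$, the pair $(G^l,G'^l)$ is independent of $y_l$. The $l$-th summand $X_l$ of $n\hat\rho_j$ therefore satisfies
$$
\mathbb EX_l-\rho_j=\mathbb E\Big[\mathbb E[e_l\mid\omega_l]\ \overline{\tilde h(G^l)}\,\tilde h(G'^l)^T\Big].
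$$
Test this identity against two unit vectors and use Cauchy–Schwarz, independence and orthonormality. This gives $\|\mathbb E\hat\rho_j-\rho_j\|\le\eta\le\delta/2$.

We have $\|X_l\|\le\lambda^5M$ and
$$
\mathbb EX_lX_l^*\preceq\mathbb E\big[|h(G'^l)|^2\big]\ \mathbb E\big[\overline{h(G^l)}h(G^l)^T\big]=MI .
$$
The same bound holds for $\mathbb EX_l^*X_l$. Since $\lambda^5\delta\le1$, Bernstein's inequality gives $\|\hat\rho_j-\rho_j\|\le\delta$, except with probability at most $2Me^{-n\delta^2/16M}$.

On this event, $\rho_j$ has at least $\dim V_j$ eigenvalues larger than $\delta$, so $\dim V_j\le1/\delta$. Also,
$$
\int|\langle\psi,\mathbf 1_{\mathcal E_j}\varphi_u^j\rangle|^2\,d\nu(u)\le3\delta\|\psi\|^2\qquad\text{for all }\psi\in W_j\cap V_j^\perp. \tag{4}
$$
A union bound over $j$ gives the stated probability. The rest of the proof is deterministic.

**Retention of heavy points.** Let $t$ be as in the statement and put $\psi_j=P_{V_j}\varphi_t^j$, with $\psi_0=1$. Since $V_j\subset V_{j-1}\otimes U$, there is an orthogonal decomposition
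$$
\psi_{j-1}\otimes\varphi_t^1=\psi_j+\psi_j'+\psi_j'',\qquad\psi_j'\in W_j\cap V_j^\perp,\qquad\psi_j''=\psi_{j-1}\otimes P_{U^\perp}\varphi_t^1 .
$$
Hence $\sum_j\|\psi_j'\|^2\le1$, and
$$
\varphi_t^N-\psi_N=\sum_{j=1}^N(\psi_j'+\psi_j'')\otimes\varphi_t^{N-j}. \tag{5}
$$

With $a=|t|^2/N$, formula (2) gives $\|\psi_j''\|^2\le1-e^{-a}(1+a)\le a^2/2$. The vectors $\psi_j''\otimes\varphi_t^{N-j}$ lie in the mutually orthogonal spaces $U^{\otimes(j-1)}\otimes U^\perp\otimes\mathcal H_{N-j}$. Their sum thus has norm at most $|t|^2/\sqrt{2N}\le1/\lambda$.

Let $\nu_B$ be the restriction of $\nu$ to $B(t,\sqrt{\ln\lambda})$, normalized to have mass $1$. Put $\Phi=\int\varphi_u^N\,d\nu_B(u)$. Then $\|\Phi\|\le1$ and $\langle\varphi_t^N,\Phi\rangle\ge\lambda^{-1/2}$.

Markov's inequality gives $\mathbb P(\mathcal E_j^c)\le\lambda^{-5}$, and $|\varphi_u^j|=1$ pointwise. Together with (4) and $\nu_B\le\nu/\alpha$, this yields
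$$
|\langle\psi_j'\otimes\varphi_t^{N-j},\Phi\rangle|\le\int|\langle\psi_j',\varphi_u^j\rangle|\,d\nu_B(u)\le\Big(\sqrt{3\delta/\alpha}+\lambda^{-5/2}\Big)\|\psi_j'\|=2\lambda^{-5/2}\|\psi_j'\| .
$$
The sum over $j$ is at most $2\lambda^{-5/2}\sqrt N=2/\lambda$. Taking the inner product of (5) with $\Phi$, we obtain
$$
\|\psi_N\|\ge\lambda^{-1/2}-3/\lambda\ge1/\lambda .
$$
By (3), this is the required lower bound.

**Norm of $f$.** We have $f(w)=\Psi^*\chi(w)$, where $\chi(w)=(1,w/\sqrt N)^{\otimes N}$ and $\Psi$ has $\dim V_N$ orthonormal columns. The monomials $w^{\mathbf a}$ are orthogonal in $L^2(\gamma_1)$, with squared norms $\mathbf a!$. A monomial $w^{\mathbf a}$ of degree $j$ occurs in $N!/((N-j)!\,\mathbf a!)\le N^j/\mathbf a!$ coordinates of $\chi$, each time with the factor $N^{-j/2}$. So $\int\chi\chi^*d\gamma_1$ is block diagonal, with rank-one blocks of norm at most $1$. Therefore $\int|f|^2d\gamma_1\le\dim V_N\le1/\delta$. ∎

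**Proof of Lemma 2.2.** Put $F(w)=f(t+w)\exp(-\sum_at_aw_a-|t|^2/2)$. Then $|F(w)|^2e^{-|w|^2}=|f(t+w)|^2e^{-|t+w|^2}$, so
$$
D:=\int|F|^2d\gamma_1=\int|f|^2d\gamma_1\le\Xi\,|F(0)|^2 .
$$
Write $|\nabla F|^2=\sum_a|\partial_aF|^2$. Where $F(w)\ne0$, differentiation gives
$$
|\tau(t+w)-t|\le|\nabla F(w)|/|F(w)| .
$$
It thus suffices to bound $\gamma_{1/2}(t+\mathcal G)$ from below, where
$$
\mathcal G=\big\{F\ne0,\ |\nabla F|^2\le4(\log_2\Xi)\,|F|^2\big\}.
$$

**Second moments.** Let $m_j$ be the squared $L^2(\gamma_1)$ norm of the homogeneous part of $F$ of degree $j$. By orthogonality of the monomials,
$$
D=\sum_jm_j,\qquad D':=\int|F|^2d\gamma_{1/2}=\sum_j2^{-j}m_j,\qquad\int|\nabla F|^2d\gamma_{1/2}=2\sum_jj2^{-j}m_j .
$$
Note that $D'\ge m_0\ge D/\Xi$. Jensen's inequality for the probability weights $2^{-j}m_j/D'$ and the function $j\mapsto2^j$ gives
$$
\int|\nabla F|^2d\gamma_{1/2}\le2D'\log_2(D/D')\le2D'\log_2\Xi .
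$$
Hence $\int_{\mathcal G^c}|F|^2d\gamma_{1/2}\le D'/2$, and $\int_{\mathcal G}|F|^2d\gamma_{1/2}\ge D/(2\Xi)$.

**Fourth moment.** We show that $\int|F|^4d\gamma_{1/2}\le D^2$. This is a case of Janson's hypercontractivity inequality [12], which has a short proof. Let $w,w'$ be independent with law $\gamma_{1/2}$. Then $w+w'$ and $w-w'$ are independent with law $\gamma_1$. By the mean value property,
$$
F(w)\otimes F(w)=\mathbb E\big[F(w+w')\otimes F(w-w')\mid w\big],
$$
and Jensen's inequality gives the claim. Cauchy–Schwarz now yields $\gamma_{1/2}(\mathcal G)\ge1/(4\Xi^2)$.

**Translation.** With $\ell(w)=\exp(4\langle t,\operatorname{Re}w\rangle-2|t|^2)$, we have
$$
\gamma_{1/2}(\mathcal G)=\int_{t+\mathcal G}\ell\,d\gamma_{1/2},\qquad\int\ell^2d\gamma_{1/2}=e^{4|t|^2}.
$$
By Cauchy–Schwarz, $\gamma_{1/2}(t+\mathcal G)\ge e^{-4|t|^2}\gamma_{1/2}(\mathcal G)^2$. ∎

**Proof of Lemma 2.3.** Expanding the binomial probabilities gives
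$$
\sum_j|\pi_j|\le3^J\le9\lambda^{\log_23}\le\lambda^2 .
$$
Put $\varrho(u)=|u-c|/(Lr_q)$. By Hoeffding's inequality and $\eta\le\delta/2$, with the stated probability each $z_j(c)$ is within $\delta$ of $\int2^{-j\varrho^2}dx_0$. So $\sum_j\pi_jz_j(c)$ is within $\lambda^2\delta\le\alpha/8$ of $\int\Pi(2^{-\varrho^2})\,dx_0$.

The last integrand lies in $[0,1]$. It is at least $1/2$ for $\varrho\le1$, because $J$ is odd. Since $\Pi(x)\le2^Jx^{J/2}$, for $\varrho\ge L$ it is at most $\lambda^{1-L^2/2}\le\lambda^{-H-1}\le\alpha/8$. Both inequalities follow. ∎

**Proof of Theorem 2.4.** We have $m=Q(N+J)n$ and $(N+J)\delta^{-3}\le54\lambda^{18}\alpha^{-3}$, which gives the bound on $m$. The bounds on the variances and the running time follow from the construction. The noise hypothesis implies $\eta\le\delta/2$.

We argue by induction on $q$, conditioning on the previous levels. Write $r=r_q$, and call $t\in B(0,R)$ *heavy* if $x_0(B(t,r))\ge\alpha$. Fix a maximal set $\mathcal T$ of heavy points with pairwise distances greater than $2r$. It has at most $1/\alpha$ elements.

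Lemma 2.1 holds for all the centers of $\mathcal C_{q-1}$, except with probability at most $\zeta/(3Q)$. Let $t'\in\mathcal T$. Some $c\in\mathcal C_{q-1}$ satisfies $|t'-c|\le6L^2r$. This is clear for $q=1$, and follows from (b) at level $q-1$ otherwise. The point $\tilde t=s_q(t'-c)$ satisfies
$$
|\tilde t|\le6L^2\sqrt{\ln\lambda}\le\lambda^{1/4},\qquad\nu\big(B(\tilde t,\sqrt{\ln\lambda})\big)\ge\alpha .
$$
Since $\lambda^2/\delta\le\lambda^{H+8}$, Lemma 2.1 shows that Lemma 2.2 applies to $\tilde t$ with $\Xi=\lambda^{H+8}$. As $H\ge20$,
$$
2\sqrt{\log_2\Xi}\le(L-3)\sqrt{\ln\lambda}.
$$
Each draw therefore gives a candidate within $(L-3)r$ of $t'$, with probability at least $\lambda^{-144L^4-4H-32}/16$. Projection onto $B(0,R)$ does not increase this distance. So every $t'\in\mathcal T$ gets such a candidate, except with probability at most $\zeta/(3Q)$.

The candidates are independent of the counting blocks of level $q$, and the logarithm of their number is at most $C_\kappa\ln(Q/\alpha\zeta)$. Hence Lemma 2.3 holds for all of them, except with probability at most $\zeta/(3Q)$. This gives (a). The balls $B(c,L^2r)$ for $c\in\mathcal C_q$ are disjoint and have mass at least $\alpha/8$, so $|\mathcal C_q|\le8/\alpha$.

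Finally, let $t$ be heavy. It lies within $2r$ of some $t'\in\mathcal T$, whose candidate $c'$ satisfies $B(t,r)\subset B(c',Lr)$. Thus
$$
\mu_q(c')\ge\tfrac12x_0(B(t,r))-\tfrac38\alpha\ge\tfrac18x_0(B(t,r)).
$$
Step 3 keeps a point $c$ with $|c-c'|\le2L^2r$ and $\mu_q(c)\ge\mu_q(c')$. Then $|c-t|\le3L^2r$, which proves (b). ∎

### 6.3 Proofs for Sections 3.1 and 3.2

**Lemma 6.1.** *Let $\iota,\zeta\in(0,1/2]$ and $T\ge2$. Consider a block of variance $1$, noise level $\eta\le\iota/4$ and size $n\ge Cd\iota^{-2}\ln(dT/\iota\zeta)$, where $C$ is an absolute constant. With probability at least $1-\zeta$,*
$$
\|\nabla^j(z-K*x_0)(t)\|\le\iota\qquad\text{for all }j\le2,\ |t|\le T .
$$

*Proof.* For a unit vector $v$, the derivative $\partial_v^jz(t)$ is an average of independent variables bounded in modulus by $|\langle\omega_l,v\rangle|^j$. By Cauchy–Schwarz, its mean is within $\sqrt3\,\eta\le\iota/2$ of $\partial_v^j(K*x_0)(t)$. The summands are uniformly sub-exponential. By Bernstein's inequality, a deviation from the mean larger than $\iota/8$ has probability at most $2e^{-cn\iota^2}$, for an absolute $c>0$.

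Take a union bound over a $1/4$-net of the sphere, of size at most $9^d$, and a $\Delta$-net of $B(0,T)$, of size at most $(3T/\Delta)^d$. This gives $\|\nabla^j(z-\mathbb Ez)\|\le\iota/4$ on the second net.

These functions have Lipschitz constant at most $2+\frac1n\sum_l|\omega_l|^3+\mathbb E|\omega_1|^3$. By Markov's inequality, this is at most $C'd^{3/2}/\zeta$ with probability at least $1-\zeta/2$. Choose $\Delta=\iota\zeta/(4C'd^{3/2})$. ∎

**Proof of Theorem 3.1.** Rescale so that $s=1$, which gives $\epsilon^2=16\ln(2/\iota)$. Put $\varrho=\frac12\sqrt{\kappa\ln(1/\alpha)}$, so that $\epsilon/C_\kappa\le\varrho\le\epsilon/8$. Let $K'(t)=\frac1{n'}\sum_l\cos\langle\omega_l,t\rangle$ be the backprojection of the noiseless measure $\delta_0$.

Apply Theorem 2.4, and apply Lemma 6.1 with $T=3R$ to both $z$ and $K'$, each with failure probability $\zeta/3$. Since $r_Q\ge\epsilon/C_\kappa$ and $\iota^{-2}\le10^8\alpha^{-3-\kappa}$, the bounds on $m$ and on the variances follow.

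For $j\le2$ we have $\|\nabla^jK(t)\|\le2e^{-|t|^2/4}$, which is at most $\iota$ when $|t|\ge\epsilon/2$. Therefore
$$
\|\nabla^j(z-a_iK(\cdot-t_i))\|\le2\iota\quad\text{on }B(t_i,\epsilon/2), \tag{6}
$$
$$
\|\nabla^jK'(t)\|\le2\iota\quad\text{for }\epsilon/2\le|t|\le3R. \tag{7}
$$
Bound (6) also holds for the noiseless backprojection $z_0=\sum_ia_iK'(\cdot-t_i)$.

**Initialization.** By Theorem 2.4, every point of $\mathcal C_Q$ is within $\varrho$ of a spike, and every spike is within $\varrho$ of $\mathcal C_Q$. Step 1 thus keeps exactly one center $c_i$ per spike.

Put $p_i=a_iK(c_i-t_i)\ge a_ie^{-\varrho^2/2}\ge4\iota$. By (6),
$$
z(c_i)\ge p_i/2,\qquad|\nabla z(c_i)-z(c_i)(t_i-c_i)|\le2\iota(1+\varrho).
$$
Consequently,
$$
a_i|u_i^0-t_i|\le4\iota(1+\varrho)e^{\varrho^2/2}\le8\iota e^{\varrho^2}\le8\cdot10^{-4}\alpha .
$$
Since $K$ is $1$-Lipschitz, (6) gives $|b_i^0-a_i|\le10^{-3}\alpha$. Hence $\theta_0\in\Lambda$.

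**Hessian.** On $\Lambda$, we have $|b_i/a_i-1|\le0.01$ and $|u_i-t_i|\le0.011$. Up to an additive constant,
$$
\tfrac12g=\sum_i\Big(\tfrac12b_i^2-b_iz(u_i)\Big)+\sum_{i<j}b_ib_jK'(u_i-u_j),\qquad u_i=v_i/b_i^0 .
$$
The second derivatives of the $i$-th term of the first sum, in the variables $(b_i,v_i)$, are
$$
1,\qquad-\nabla z(u_i)/b_i^0,\qquad-b_i\nabla^2z(u_i)/(b_i^0)^2 .
$$
Use (6), $|\nabla K(t)|\le|t|$ and $\|\nabla^2K(t)+I\|\le\frac32|t|^2$. They show that the second expression has norm at most $0.02$, and that the third is within $0.02$ of $I$.

The pair term for $\{i,j\}$ contributes at most four blocks to each of the rows $b_i$ and $v_i$. By (7), each has norm at most $3\iota\max(1,a_j/a_i)\le3\iota a_j/\alpha$. The total over $j$ is at most $12\iota/\alpha\le0.002$.

So in each block row of $\frac12\nabla^2g-I$, the norms of the blocks sum to at most $1/10$. This matrix is symmetric, so its operator norm is also at most $1/10$.

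**Convergence.** The map $\theta\mapsto\theta-\frac12\nabla g(\theta)$ is therefore $\frac1{10}$-Lipschitz on $\Lambda$ for $\|\cdot\|_\infty$. By (6) and (7), $\|\frac12\nabla g(\theta^\natural)\|_\infty\le5\iota$. As $\alpha/1000+5\iota\le\alpha/100$, the map sends $\Lambda$ into itself. Its fixed point $\theta^*$ is the unique minimizer of $g$ on $\Lambda$, because $\nabla^2g\succeq1.8I$. This proves (i).

**Stability.** Let $\mathcal J$ be the differential at $\theta^\natural$ of the map from parameters to noiseless measurements, with the normalized norm on the measurements. The noiseless objective has Hessian $2\operatorname{Re}(\mathcal J^*\mathcal J)$ at $\theta^\natural$. The Hessian bound, applied with $z_0$ in place of $z$, gives $\|\mathcal J\|^2\le1.1$ on real vectors. By strong convexity,
$$
1.8\,|\theta^*-\theta^\natural|\le|\nabla g(\theta^\natural)|\le2\sqrt{1.1}\,\|e\| .
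$$
Since $a_i\le1.002\,b_i^0$, this proves (ii).

**Global comparison.** Suppose $\|e\|\le\iota$ and that some $x'\in\Sigma$ has objective less than $g(\theta^*)$. As $g(\theta^*)\le g(\theta^\natural)=\|e\|^2$, we get $\|A(x'-x_0)\|\le2\iota$ on the final block. Let $z'=K'*x'$. By Cauchy–Schwarz,
$$
|z'-z_0|\le2\iota,\qquad|\nabla(z'-z_0)|\le2\iota\|\nabla^2K'(0)\|^{1/2}\le3\iota .
$$
At most one spike $b\delta_u$ of $x'$ satisfies $|u-t_i|<\epsilon/2$; set $b=0$ if there is none. As in (6), the value and gradient of $z'$ at $t_i$ are within $2\iota$ of those of $bK(\cdot-u)$. Hence
$$
|bK(t_i-u)-a_i|\le6\iota,\qquad|bK(t_i-u)|\,|u-t_i|\le7\iota .
$$
So this spike exists, $a_i|u-t_i|\le8\iota$, and $|b-a_i|\le7\iota$. These $k$ spikes are distinct and exhaust $x'$. Thus $x'$ has a parameter in $\Lambda$, which contradicts (i). ∎

**Proof of Theorem 3.3.** Apply Theorem 2.4 with threshold $\alpha/2$, failure probability $\zeta/2$, and $2\sigma\le r_Q<4\sigma$. Rescale so that $C_0r_Q=1$, which gives $1/(4C_0)<\sigma\le1/2$. By Markov's inequality, $x_0(B(t_i,2\sigma))\ge3\alpha/4$. So $\mathcal C_Q$ contains a point within $1$ of each $t_i$.

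Add a block of variance $1$. Apply Lemma 6.1 on $B(0,R+2)$, with failure probability $\zeta/2$ and $\iota=c\alpha\xi$, where $c>0$ is small and depends only on $\kappa$. Put $\Omega_i=(I+\Gamma_i)^{-1}$. Then $K*x_0=\sum_iz_i$, where
$$
z_i(t)=a_i(\det\Omega_i)^{1/2}\exp\big(-\tfrac12(t-t_i)^T\Omega_i(t-t_i)\big).
$$
We have $\frac45I\preceq\Omega_i\preceq I$, $\det\Omega_i\ge e^{-1/4}$, and $\|\nabla^jz_i(t)\|\le3a_ie^{-|t-t_i|^2/5}$ for $j\le2$.

Let $\epsilon$ be the assumed lower bound on the separation. For $C_\kappa$ large, $3e^{-(\epsilon/8)^2/5}\le\iota$. Keep the points of $\mathcal C_Q$ at which $z\ge\alpha/4$. Each lies within $\epsilon/8$ of a mean, since otherwise $z\le2\iota$ there. A point within $1$ of $t_i$ is kept, because $z\ge a_ie^{-5/8}-\iota$ there.

Group the kept points that are at distance at most $\epsilon/4$ from each other. There is one group per mean. Let $c_i$ maximize $z$ in the $i$-th group. We have $\|\nabla^j(z-z_i)(c_i)\|\le2\iota$, so
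$$
z_i(c_i)\ge a_ie^{-5/8}-3\iota\ge a_i/2 .
$$
This implies $|c_i-t_i|\le2$. It follows that the value, gradient and Hessian of $\ln z$ at $c_i$ are within $O(\iota/\alpha)$ of those of $\ln z_i$. Define
$$
\hat\Omega_i=-\nabla^2\ln z(c_i),\qquad\hat\Gamma_i=\hat\Omega_i^{-1}-I,\qquad\hat t_i=c_i+\hat\Omega_i^{-1}\nabla\ln z(c_i),
$$
$$
\ln\hat a_i=\ln z(c_i)-\tfrac12\ln\det\hat\Omega_i+\tfrac12(c_i-\hat t_i)^T\hat\Omega_i(c_i-\hat t_i).
$$
These formulas are exact when $z=z_i$. Since $\Omega_i\succeq\frac45I$, the errors are $O(\iota/\alpha)$ for $t_i$ and $\Gamma_i$, and $O(d\iota/\alpha)$ for $\ln a_i$. As $\sigma>1/(4C_0)$, a small enough $c$ gives the result. ∎

### 6.4 Proof for Section 3.3

**Proof of Theorem 3.4.** The algorithm and its charging argument follow [16, 9]. We give a full proof that uses only properties (a) and (b) of Theorem 2.4. Write $C=C_0\ge2$ and set $\mu_0(0)=1$, so that (a) also holds at level $0$.

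**Algorithm.** A *node* is a pair $(c,q)$ with $c\in\mathcal C_q$. Its *value* is $\mu_q(c)r_q^p$. Its *children* are the nodes $(c',q+1)$ with $|c'-c|\le16Cr_q$. It is *available* if $\mu_q(c)\ge\alpha$ and $\operatorname{dist}(c,S)>320C^2r_q$.

Start from $S=\emptyset$. Repeat the following at most $k$ times, as long as some node is available. Start a *chain* at an available node of largest value, called its *head*. Move to a child of largest value until there is no child, and add the last point to $S$.

Let $v^*$ be the largest value of a node available at the end, or $0$ if there is none. Every head has value at least $v^*$. For a node $(c,q)$ of a chain, we use two facts.

- **(F1)** All later points of the chain are within $32Cr_q$ of $c$.
- **(F2)** Suppose $q<Q$, $|t|\le R$, $|t-c|\le8Cr_q$ and $x_0(B(t,r_{q+1}))\ge\mu\ge\alpha$. By (b), the chain has a next node, of value at least $\mu r_{q+1}^p/8$.

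**Separating the chains.** Let $(c,q)$ belong to a chain, and let $(c',q')$ be the head of a later chain. Availability and (F1) give
$$
320C^2r_{q'}<|c-c'|+32Cr_q. \tag{8}
$$
Call $(c,q)$ *touched* if $|c-c'|\le8Cr_q$ for some such head. In this case, (8) gives $q<q'$ and $r_{q+1}\ge4Cr_{q'}$. By (a), $x_0(B(c',r_{q+1}))\ge\mu_{q'}(c')\ge\alpha$. So by (F2), the next node exists and has value at least $\mu_{q'}(c')r_{q'}^p\ge v^*$.

The *tail* of a chain is its part after the last touched node, or the whole chain if no node is touched. Every tail is nonempty and starts with a node of value at least $v^*$.

Let $(c,q)$ be in a tail, and let $(c'',q'')$ be in a later chain with head $(c',q')$. Then $\Delta=|c-c'|>8Cr_q$, and (8) gives $\Delta>64Cr_{q'}$. By (F1),
$$
|c-c''|>\Delta/2>4C\max(r_q,r_{q''}). \tag{9}
$$

**Bounding the cost.** Let $O\subset B(0,R)$ be an optimal set of centers. For $o\in O$, put $\varrho_o=\operatorname{dist}(o,S)\le2R$. If $\varrho_o\le321C^2r_Q$, set $B_o=\emptyset$. Otherwise, let $q_o$ be the least level with $321C^2r_{q_o}<\varrho_o$, and set $B_o=B(o,r_{q_o})$. Then $1\le q_o\le Q$ and $\varrho_o\le642C^2r_{q_o}$.

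Let $Z$ be the union of the sets $B_o$ of mass less than $8\alpha$, so that $x_0(Z)\le\xi$. Call the other centers *active*, and put $D_o=x_0(B_o)r_{q_o}^p$ for each of them.

Let $u\notin Z$ have nearest center $o$. Either $o$ is active and $u\in B_o$, or $\varrho_o\le642C^2\max(r_Q,|u-o|)$. Since $\operatorname{dist}(u,S)\le|u-o|+\varrho_o$, we obtain
$$
\int_{Z^c}\operatorname{dist}(u,S)^p\,dx_0\le C_\kappa\Big(\mathrm{OPT}+r^p+\sum_{o\text{ active}}D_o\Big). \tag{10}
$$

**Charging the active centers.** Suppose some center is active. For every active $o$, property (b) provides a node at level $q_o$ that is available at the end and has value at least $D_o/8$. Hence $D_o\le8v^*$, and the algorithm built exactly $k$ chains.

Say that $o$ *covers* $(c,q)$ if $|c-o|\le2Cr_q$. By (9), no center covers nodes of two different tails. To each tail that contains a covered node, associate a center covering its last covered node $(c,q)$. These centers are distinct.

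If such a center $o$ is active, (F1) gives $\varrho_o\le34Cr_q$, so $q_o>q$. By (F2), the tail has a next node of value at least $D_o/8$. This node is uncovered, and we assign it to $o$.

There are at least as many tails without a covered node as there are centers not associated with a tail. Assign to each remaining active center the first node of a distinct such tail. This node is uncovered and has value at least $v^*\ge D_o/8$.

By (9), the balls $B(c,Cr_q)$ of the assigned nodes are disjoint. Each is at distance at least $Cr_q$ from $O$, so by (a) it contributes at least the value of its node to $\mathrm{OPT}$. Therefore $\sum_{o\text{ active}}D_o\le8\,\mathrm{OPT}$, and (10) concludes the proof. ∎

## References

[1] A. Bakshi, J. Bostanci, W. Kretschmer, Z. Landau, J. Li, A. Liu, R. O'Donnell, E. Tang. Learning the closest product state. arXiv:2411.04283.

[2] A. Belhadji, R. Gribonval. Revisiting RIP guarantees for sketching operators on mixture models. *J. Mach. Learn. Res.* 25, 2024.

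[3] A. Belhadji, R. Gribonval. Sketch and shift: a robust decoder for compressive clustering. *Trans. Mach. Learn. Res.*, 2024.

[4] P.-J. Bénard, Y. Traonmilin, J.-F. Aujol. Fast off-the-grid sparse recovery with over-parametrized projected gradient descent. arXiv:2202.13757.

[5] V. Braverman, G. Frahling, H. Lang, C. Sohler, L. F. Yang. Clustering high dimensional dynamic data streams. *ICML*, 2017.

[6] J. Bruna, O. Regev, M. J. Song, Y. Tang. Continuous LWE. *STOC*, 2021.

[7] X. Chen, A. De, Y. Huang, S. Nadimpalli, R. A. Servedio, T. Yang. Model-agnostic distribution recovery in high dimension via Fourier measurements. arXiv:2511.07846.

[8] I. Diakonikolas, D. M. Kane. Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.

[9] M. Dupré la Tour, D. Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.

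[10] R. Gribonval, G. Blanchard, N. Keriven, Y. Traonmilin. Statistical learning guarantees for compressive clustering and compressive mixture modeling. arXiv:2004.08085.

[11] Q. Huang, S. M. Kakade. Super-resolution off the grid. arXiv:1509.07943.

[12] S. Janson. On hypercontractivity for multipliers on orthogonal polynomials. *Ark. Mat.* 21, 1983.

[13] A. Kalavasis, P. K. Kothari, S. Li, M. Zampetakis. Learning mixture models via efficient high-dimensional sparse Fourier transforms. arXiv:2601.05157.

[14] N. Keriven, A. Bourrier, R. Gribonval, P. Pérez. Sketching for large-scale learning of mixture models. *Inf. Inference* 7, 2018.

[15] J. Li, A. Liu. Clustering mixtures with almost optimal separation in polynomial time. arXiv:2112.00706.

[16] R. R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32, 2003.

[17] C. Poon, N. Keriven, G. Peyré. The geometry of off-the-grid compressed sensing. arXiv:1802.08464.

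[18] M. J. Song, I. Zadik, J. Bruna. On the cryptographic hardness of learning single periodic neurons. arXiv:2106.10744.

[19] Y. Traonmilin, J.-F. Aujol, A. Leclaire. The basins of attraction of the global minimizers of non-convex inverse problems with low-dimensional models in infinite dimension. arXiv:2009.08670.

[20] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

[21] G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* 62, 2015.
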